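# A short proof of the Dimension Theorem for the asymptotic couple of logarithmic transseries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehret, Kaplan and Pynn-Coates classified the dimension functions on all models of $T_{\log}$, the theory of the asymptotic couple of the field of logarithmic transseries. We prove their theorem directly from the definition of $T_{\log}$, using only linear algebra and compactness. Explicit automorphisms $y\mapsto y+\lambda(y)c$ replace quantifier elimination, and a cardinality argument in the standard model replaces the topological analysis of small sets. The proof still works after adding arbitrary relations on the value set of the standard model.

## 1. Introduction

### 1.1 The theorem

Let $\Gamma_{\log}=\bigoplus_{n\ge 0}\mathbb R e_n$ be the lexicographically ordered group of finitely supported real sequences $x=(x_0,x_1,\dots)$. Put $u_n=e_0+\dots+e_n$. For $x\ne0$ let $\psi(x)=u_n$, where $n$ is the *leading index* of $x$, that is, the least $n$ with $x_n\neq0$. Adjoin a largest element $\infty$ as a default value, so that $\psi(0)=\infty$ and every operation with an argument $\infty$ returns $\infty$.

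The resulting structure, in the language $\{0,+,-,<,\psi,\infty\}$, is the *standard model*, and $T_{\log}$ is its complete theory. The language in [G, GKP] also names some functions that are definable without parameters. This changes neither the definable sets nor the automorphisms.

Let $M=\Gamma\cup\{\infty\}$ be a model of $T_{\log}$. Put $\Psi=\psi(\Gamma\setminus\{0\})$ and $\Psi_\infty=\Psi\cup\{\infty\}$, and for $\phi\in\Psi_\infty$ put
$$\Delta_\phi=\{x\in\Gamma:\psi(x)>\phi\}\cup\{0\}.$$
"Definable" allows parameters, and "span" means $\mathbb Q$-linear span.

Following van den Dries [D], a *dimension function* on $M$ is a map $d$ from the definable subsets of the powers $M^n$ to $\mathbb N\cup\{-\infty\}$ such that:

- **(D1)** $d(S)=-\infty$ if and only if $S=\varnothing$; $d(\{a\})=0$ for $a\in M$; and $d(M)=1$.
- **(D2)** $d(S\cup S')=\max\{d(S),d(S')\}$ for definable $S,S'\subseteq M^n$.
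- **(D3)** $d$ is invariant under permutations of coordinates.
- **(D4)** If $S\subseteq M^{n+1}$ is definable, with fibres $S_a=\{b:(a,b)\in S\}$, then for $i=0,1$ the set $B_i=\{a\in M^n:d(S_a)=i\}$ is definable and $d\big(S\cap(B_i\times M)\big)=i+d(B_i)$.

**Dimension Theorem** ([GKP, Theorem 1.1]). *Let $M$ be any model of $T_{\log}$.*

1. *For each $\phi\in\Psi_\infty$ there is a unique dimension function $\dim_\phi$ on $M$ such that $\dim_\phi\Delta_\phi=0$ and $\dim_\phi\Delta_\xi=1$ for all $\xi\in\Psi$ with $\xi<\phi$.*
2. *Every dimension function on $M$ equals $\dim_\phi$ for some $\phi\in\Psi_\infty$.*

### 1.2 Previous work

To my knowledge, the only previous proof is the one in [GKP]. It rests on Gehret's model theory of $T_{\log}$ [G]: quantifier elimination, a universal axiomatization, several embedding lemmas, and formulas for $\psi$ on linear combinations of elements of $\Psi$. Its core is a dichotomy for definable subsets of $\Gamma$, proved in three parts:

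- Generic types are shown to contain intervals, by constructing isomorphisms between substructures and applying quantifier elimination [GKP, §4.2].
- For $\phi=\infty$, small sets are shown to have no interior by computing their derived sets with the help of an elementary extension [GKP, §4.3].
- For $\phi\ne\infty$, small sets are treated by a separate argument about equilateral sets in valued groups [GKP, §4.4].

Aschenbrenner, van den Dries and van der Hoeven [ADH] proved a related dichotomy for the asymptotic couple of logarithmic-exponential transseries. Fujita [F] proved that a definably complete d-minimal expansion of an ordered group has at most one dimension function. That result does not apply here, since $\Delta_\phi$ has no supremum for $\phi\in\Psi$.

### 1.3 What is new

Sections 2–5 prove the full Dimension Theorem without using any result of [G] or [GKP], or any theory of asymptotic couples. The only model-theoretic input is the existence of $\kappa$-saturated elementary extensions. There are two simplifications.

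1. **Automorphisms replace quantifier elimination.** A linear shear that fixes $\Psi$, and moves each element by a comparatively infinitesimal amount, is an automorphism of the whole model (Lemma 3). Orbits under these shears supply the required intervals.
2. **Transfer replaces the analysis of small sets.** Everything we need about small sets and convex subgroups is first-order, so it can be checked on real sequences (Lemmas 1 and 2). For instance, a small set contains no interval modulo $\Delta_\phi$ because $\mathbb R$ is uncountable.

Section 6, which is not needed for the theorem, recovers d-minimality and extends both results to expansions by arbitrary relations on $\Psi$.

From [GKP] I keep the statement of the dichotomy, the definition of $\dim_\phi$ as a linear rank, and the outline of the uniqueness argument, including the triangle argument (U3) below. All of these are proved here. Shears are instances of the triangular automorphisms of ordered groups studied by Conrad [C]; see also [KS].

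## 2. Facts transferred from the standard model

In the standard model, $\Psi=\{u_0<u_1<\cdots\}$ and $\Delta_{u_n}=\{x:x_0=\dots=x_n=0\}$. In every model, $\Gamma$ is an ordered $\mathbb Q$-vector space, so its convex subgroups are subspaces.

**Lemma 1.** *The following hold in every model of $T_{\log}$.*

- (a) *The $\Delta_\phi$ are proper convex subgroups of $\Gamma$, and $\Delta_\xi\supsetneq\Delta_\phi$ when $\xi<\phi$.*
- (b) *If $x,y\in\Gamma$ and $|y-x|\le|x|/2$, then $\psi(y)=\psi(x)$.*
- (c) *Every nonempty definable subset of $\Psi$ has a least element.*
- (d) *Every proper definable convex subgroup of $\Gamma$ is $\Delta_\phi$ for some $\phi\in\Psi_\infty$.*

*Proof.* These statements are first-order. For (c) and (d), take one sentence for each defining formula, quantifying over its parameters. So we may work in the standard model, where (a)–(c) are clear.

For (d), note that $\{0\}=\Delta_\infty$. If $H$ is a nonzero convex subgroup, choose a nonzero $h\in H$ with the least possible leading index $n$. Every $x$ with $x_0=\dots=x_{n-1}=0$ satisfies $|x|\le k|h|$ for some $k\in\mathbb N$, so $H$ consists exactly of these $x$. Thus $H=\Gamma$ if $n=0$, and $H=\Delta_{u_{n-1}}$ otherwise. ∎

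For $m\in\mathbb N$, let $P_m$ be the set of sums of at most $m$ elements of $\Psi\cup(-\Psi)$, with repetitions allowed. For $A\subseteq\Gamma$, call a set *thin over $A$* if it is a finite union of sets
$$a+qP_m\qquad(a\in\operatorname{span}A,\quad q\in\mathbb Q^{>0},\quad m\in\mathbb N).$$
*Thin* means thin over $\Gamma$. Sets that are thin over $A$ are $A$-definable. By clearing denominators, the union of all of them is $\operatorname{span}(A\cup\Psi)$.

Call $X\subseteq M$ *$\phi$-wide* if it contains an interval $[a,a+\varepsilon]$ with $a,\varepsilon\in\Gamma$ and $\varepsilon>\Delta_\phi$. For definable $X$, this is a first-order condition on $\phi$ and the parameters of $X$.

**Lemma 2.** *In any model of $T_{\log}$, let $Z$ be thin and let $\phi\in\Psi_\infty$.*

- (a) *The set $Z+\Delta_\phi$ is not $\phi$-wide.*
- (b) *The image of $Z$ in the ordered group $\Gamma/\Delta_\phi$ is closed. That is, for each $x\in\Gamma\setminus(Z+\Delta_\phi)$ there is $\varepsilon>\Delta_\phi$ in $\Gamma$ such that $|x-z|>\varepsilon$ for all $z\in Z$.*

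*Proof.* Write $Z=\bigcup_{i=1}^k(a_i+q_iP_{m_i})$. For fixed $k,q_i,m_i$, the assertion that (a) and (b) hold for all $a_1,\dots,a_k$ and all $\phi$ is a first-order sentence. So we may work in the standard model.

(a) The set $Z$ is countable. But if $\varepsilon>\Delta_\phi$, then the uncountably many points $a+r\varepsilon$, for real $r\in[0,1]$, lie in distinct cosets of $\Delta_\phi$.

(b) If $\phi=u_N$, then $u_n\equiv u_N$ modulo $\Delta_\phi$ for all $n\ge N$. So $\Psi$, and hence $Z$, has finite image in $\Gamma/\Delta_\phi$.

If $\phi=\infty$, it suffices to show that each $P_m$ is closed. The $u_n$ form an $\mathbb R$-basis of $\Gamma_{\log}$, and $x=\sum_n(x_n-x_{n+1})u_n$. Hence
$$P_m=\Big\{x\in\Gamma_{\log}:\ x_n\in\mathbb Z\text{ for all }n,\quad \sum_n|x_n-x_{n+1}|\le m\Big\}.\tag{1}$$
If $x\notin P_m$, then finitely many coordinates $x_0,\dots,x_N$ already violate these conditions. Each $z\in P_m$ differs from $x$ in one of those coordinates, so $|x-z|>e_{N+1}$. ∎

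## 3. Shears and the dichotomy

**Lemma 3.** *Let $M\models T_{\log}$, let $C$ be a convex subgroup of $\Gamma$, and let $W\subseteq\Gamma$ be a $\mathbb Q$-subspace containing $\Psi\cup C$. For all $x\in\Gamma\setminus W$ and $c\in C$, some automorphism of $M$ fixes $W$ pointwise and sends $x$ to $x+c$.*

*Proof.* Choose a $\mathbb Q$-linear map $\lambda\colon\Gamma\to\mathbb Q$ with $\lambda(W)=0$ and $\lambda(x)=1$. Put
$$\sigma(y)=y+\lambda(y)c\quad(y\in\Gamma),\qquad\sigma(\infty)=\infty.$$
Then $\sigma$ fixes $W$ pointwise and sends $x$ to $x+c$. Since $\lambda(c)=0$, it is a linear bijection on $\Gamma$, with inverse $y\mapsto y-\lambda(y)c$.

For every $y\in\Gamma$ we have $|\sigma(y)-y|\le|y|/2$. Indeed, if $y\in C$ the left side is $0$, and otherwise the left side lies in $C$ while $|y|/2>C$. So $\sigma$ preserves signs, and hence the order. Lemma 1(b) gives $\psi(\sigma(y))=\psi(y)$, and this equals $\sigma(\psi(y))$ because $\sigma$ fixes $\Psi_\infty$ pointwise. ∎

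For $A\subseteq\Gamma$, put
$$V_\phi(A)=\operatorname{span}(A\cup\Psi)+\Delta_\phi .$$

**Proposition 4.** *Let $M\models T_{\log}$ be $\kappa$-saturated, with $\kappa$ infinite. Let $\phi\in\Psi_\infty$, let $A\subseteq\Gamma$ with $|A|<\kappa$, and let $X\subseteq\Gamma$ be $A$-definable. The following are equivalent:*

- (i) *$X$ is not $\phi$-wide;*
- (ii) *$X\subseteq V_\phi(A)$;*
- (iii) *$X\subseteq Z+\Delta_\phi$ for some $Z$ that is thin over $A$.*

*Proof.* (ii)⇒(iii). The $(A\cup\{\phi\})$-definable sets $Z+\Delta_\phi$, with $Z$ thin over $A$, cover $X$. By saturation, finitely many of them do. Take their union.

(iii)⇒(i). This is Lemma 2(a).

(i)⇒(ii). Suppose $x\in X\setminus V_\phi(A)$. For each $Z$ thin over $A$ and each integer $k\ge1$, consider this condition on $\varepsilon\in\Gamma$:
$$\varepsilon>\Delta_\phi\quad\text{and}\quad|x-z|>k\varepsilon\ \text{ for all }z\in Z.$$
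Any finitely many of these conditions can be met: apply Lemma 2(b) to the union of the sets $Z$ involved, and divide by the largest $k$. By saturation, one $\varepsilon$ meets them all.

Let $C$ be the convex subgroup generated by $\varepsilon$. The conditions give $x\notin W:=\operatorname{span}(A\cup\Psi)+C$. Automorphisms fixing $A$ pointwise preserve $X$, so Lemma 3 gives $x+C\subseteq X$. In particular $[x,x+\varepsilon]\subseteq X$, and $X$ is $\phi$-wide. ∎

**Corollary 5.** *In any model $M$ of $T_{\log}$, a definable set $X\subseteq\Gamma$ that is not $\phi$-wide is contained in $Z+\Delta_\phi$ for some thin $Z$.*

*Proof.* Apply Proposition 4, with $A=\Gamma$, in an $|M|^+$-saturated elementary extension. The inclusion in (iii) is a first-order statement with parameters in $M$, so it holds in $M$. ∎

## 4. Existence

Fix $M\models T_{\log}$ and $\phi\in\Psi_\infty$. Let $M^*$ be an $|M|^+$-saturated elementary extension, and write $S^*$ for the interpretation in $M^*$ of a set $S$ definable in $M$. In this section $V_\phi$ is computed in $M^*$.

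Let $\pi\colon\Gamma^*\to\Gamma^*/V_\phi(\Gamma)$ be the quotient map, and put $\pi(\infty)=0$. For $a\in(M^*)^n$ and definable $S\subseteq M^n$, set
$$\operatorname{rk}(a)=\dim_{\mathbb Q}\operatorname{span}\{\pi(a_1),\dots,\pi(a_n)\},\qquad \dim_\phi S=\max_{a\in S^*}\operatorname{rk}(a),$$
where $\max\varnothing=-\infty$. Axioms (D2) and (D3) and the first clause of (D1) are immediate.

Let $S\subseteq M^{n+1}$ be definable, with $n\geq0$, and let $a\in(M^*)^n$ have nonempty fibre $S^*_a$. Let $A$ consist of $\Gamma$ and the coordinates of $a$ other than $\infty$. Then $\operatorname{rk}(a,b)=\operatorname{rk}(a)+1$ if $b\in\Gamma^*\setminus V_\phi(A)$, and $\operatorname{rk}(a,b)=\operatorname{rk}(a)$ for all other $b\in M^*$. Proposition 4, applied to the $A$-definable set $S_a^*\cap\Gamma^*$, therefore gives
$$\max_{b\in S_a^*}\operatorname{rk}(a,b)=\operatorname{rk}(a)+\begin{cases}1&\text{if $S_a^*$ is $\phi$-wide,}\\0&\text{otherwise.}\end{cases}\tag{2}$$

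For $n=0$, this says that every nonempty definable $X\subseteq M$ satisfies
$$\dim_\phi X=\begin{cases}1&\text{if $X$ is $\phi$-wide,}\\0&\text{otherwise.}\end{cases}\tag{3}$$
Together with Lemma 1(a), this gives the rest of (D1). It also gives, for $\xi\in\Psi_\infty$,
$$\dim_\phi\Delta_\xi=1\ \text{ if }\xi<\phi,\qquad\dim_\phi\Delta_\xi=0\ \text{ if }\xi\ge\phi.\tag{4}$$

It remains to check (D4). By (3), $B_1$ is the set of $a$ whose fibre is $\phi$-wide, and $B_0$ is the set of $a$ whose fibre is nonempty and not $\phi$-wide. These conditions are first-order, so each $B_i$ is definable, and the same condition defines $B_i^*$ in $M^*$. Taking the maximum of (2) over $a\in B_i^*$ gives
$$\dim_\phi\big(S\cap(B_i\times M)\big)=\dim_\phi B_i+i.$$
Thus $\dim_\phi$ is a dimension function with the values required in part 1 of the theorem.

## 5. Uniqueness

Let $d$ be any dimension function on $M$. Call a definable set $S$ *null* if $d(S)\le0$. By (D2), $d$ is monotone, so nonempty definable subsets of $M$ have dimension $0$ or $1$. For definable $S\subseteq M^{n+1}$, the projection of $S$ to $M^n$ is therefore $B_0\cup B_1$, and (D2) and (D4) give
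$$d(S)=\max\{d(B_0),\,1+d(B_1)\}.\tag{5}$$
We use three general consequences.

**(U1)** *The function $d$ is determined by its values on subsets of $M$.* This follows from (5) by induction on $n$.

**(U2)** *If $X,Y\subseteq\Gamma$ are null and $q\in\mathbb Q$, then $X+qY$ is null.* By (5), $X\times Y$ is null, and so is $\{(x,y,x+qy):x\in X,\ y\in Y\}$. By (5) and (D3), coordinate projections of null sets are null.

**(U3)** *If $X\subseteq\Gamma$ is definable and $X^{\le x}=\{y\in X:y\le x\}$ is null for each $x\in X$, then $X$ is null.* Otherwise $d(X)=1$. By (5), the square $X^2$ then has dimension $2$, while the triangle $\{(x,y)\in X^2:y\le x\}$ has dimension $1$. The square is the union of the triangle and its mirror image, which contradicts (D2) and (D3).

**Step 1: thin sets are null.** The set of $\alpha\in\Psi$ with $d(\Psi^{\le\alpha})=1$ is definable by (D4). If it were nonempty, it would have a least element $\alpha$ by Lemma 1(c). Then $\Psi^{<\alpha}$ would be null by (U3), and so would $\Psi^{\le\alpha}=\Psi^{<\alpha}\cup\{\alpha\}$, a contradiction. Thus every $\Psi^{\le\alpha}$ is null, and $\Psi$ is null by (U3). By (U2) and (D2), all thin sets are null.

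**Step 2: finding $\phi$.** For $x\in\Gamma$ write $I_x=[-|x|,|x|]$, and put
$$H=\{x\in\Gamma:I_x\text{ is null}\}.$$
This set is definable by (D4). It is convex, symmetric and contains $0$. It is closed under addition by (U2), since $I_{x+y}\subseteq I_x+I_y$. The set $H^{\ge0}$ is null by (U3), so $H=H^{\ge0}-H^{\ge0}$ is null. Since $d(\Gamma)=1$, the subgroup $H$ is proper. By Lemma 1(d), $H=\Delta_\phi$ for some $\phi\in\Psi_\infty$.

**Step 3: $d=\dim_\phi$.** Let $X\subseteq M$ be nonempty and definable. If $X$ is $\phi$-wide, it contains a translate of $I_{\varepsilon/2}$ for some $\varepsilon>H$. Since $\varepsilon/2\notin H$, this translate is not null, by (U2). Hence $d(X)=1$.

If $X$ is not $\phi$-wide, Corollary 5 gives a thin $Z$ with $X\subseteq(Z+H)\cup\{\infty\}$. Then $d(X)=0$ by Steps 1 and 2 and (U2).

By (3), $d$ agrees with $\dim_\phi$ on subsets of $M$. So $d=\dim_\phi$ by (U1), which proves part 2 of the theorem.

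Finally, (4) shows that $\phi$ is the least $\xi\in\Psi_\infty$ with $\dim_\phi\Delta_\xi=0$. Hence no $\dim_{\phi'}$ with $\phi'\ne\phi$ takes the values prescribed in part 1, and the uniqueness there follows from part 2. This completes the proof of the Dimension Theorem. ∎

## 6. Two complements

The proof in [GKP] passes through a topological description of the sets of dimension zero. We did not need it, but it follows quickly from (1). Write $Y'$ for the set of limit points of $Y$, and $Y^{(k)}$ for the $k$-th iterate of this operation.

**Corollary 6** ([GKP]). *Let $X\subseteq\Gamma$ be definable, with image $\bar X$ in $\Gamma/\Delta_\phi$. If $\dim_\phi X=1$, then $\bar X$ has nonempty interior. Otherwise $\bar X^{(k)}=\varnothing$ for some $k$, and one can take $k=1$ when $\phi\neq\infty$. In particular, $T_{\log}$ is d-minimal: in every model, a definable subset of $\Gamma$ with empty interior is a finite union of discrete sets.*

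*Proof.* The first claim follows from (3). Taking limit points is monotone, and it commutes with finite unions and with the maps $x\mapsto a+qx$ for $q\in\mathbb Q^{>0}$. By Corollary 5, it therefore suffices to show that $(\bar P_m)'=\varnothing$ for all $\phi\ne\infty$, and that $P_m^{(m+1)}=\varnothing$ in $\Gamma$. Both statements are first-order, so we work in the standard model. The former holds because $\bar P_m$ is finite.

For the latter, $P_0=\{0\}$, so it suffices to show $P_{m+1}'\subseteq P_m$. Let $x\in P_{m+1}'$, and choose $N$ with $x_n=0$ for all $n\ge N$. Some $y\in P_{m+1}$ with $y\ne x$ agrees with $x$ in coordinates $0,\dots,N$. Then $x$ has integer entries, and
$$\sum_n|x_n-x_{n+1}|<\sum_n|y_n-y_{n+1}|\le m+1.$$
So $x\in P_m$ by (1).

Finally, if $X^{(k)}=\varnothing$, then $X$ is covered by the discrete sets $X^{(j)}\setminus X^{(j+1)}$ for $j<k$. ∎

Because it avoids quantifier elimination, the proof also covers theories not treated in [GKP].

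**Theorem 7.** *Expand the standard model by any family of relations $R\subseteq\Psi^k$, with $k$ varying. The Dimension Theorem and Corollary 6 hold in every model of the complete theory of this expansion.*

*Proof.* The language matters in only two places. Parts (c) and (d) of Lemma 1 still transfer, because in the standard model they hold for all subsets of $\Psi$ and all convex subgroups, definable or not. The maps in Lemma 3 are still automorphisms, because they fix $\Psi$ pointwise. The rest of the argument is unchanged. ∎

For example, one may put addition and multiplication on $\Psi\cong\mathbb N$, so that the theory interprets arithmetic. Theorem 7 is analogous to the results of Friedman and Miller [FM] on expansions of o-minimal structures by sparse sets.
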